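\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Massless Wrapping Terms and the One-Loop Energy\\ of Finite-Gap Strings in $AdS_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $AdS_3\times S^3\times T^4$ the asymptotic Bethe ansatz misses part of the one-loop energy of a classical string. Abbott and Aniceto attributed this to massless L\"uscher terms, and for the $su(2)$ circular string obtained twice the missing amount. We compute the missing energy for a general finite-gap string, with RR or mixed flux, and show that it equals the massless wrapping correction. This correction consists of a Casimir energy and a shift of the Bethe equations coming from zero momentum. It gives the $su(2)$ mismatch exactly, and a closed form for the $sl(2)$ circular string. We also show that the one-loop disagreement between the Frolov--Sfondrini dressing phase and perturbation theory can be absorbed exactly into the zero-momentum term.
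\end{abstract}

\tableofcontents

\section{Introduction}

Semiclassical strings give some of the sharpest tests of AdS/CFT integrability. In $AdS_5\times S^5$ their one-loop energies fixed the first correction to the dressing phase \cite{BT,HL}, and Gromov and Vieira extended the agreement with the Bethe ansatz to general finite-gap solutions \cite{GV2,GV3}. Much of this structure carries over to $AdS_3\times S^3\times T^4$ \cite{BSZ,BOSS}, where half of the worldsheet fields are massless.

The energies, however, do not match. The one-loop phase of Borsato et al.\ \cite{BOSST} agrees with magnon scattering \cite{Abbott} and with perturbation theory \cite{BH,SW}. It does not reproduce the energy of the $su(2)$ circular string computed in \cite{BLMT}. Abbott and Aniceto \cite{AA} observed that L\"uscher terms with a massless virtual particle have the same size as the difference. Summing them over all wrappings, they found the right function with a coefficient too large by a factor of 2. They later reported that the method fails for $sl(2)$ circular strings, and studied models in which interactions among massless particles change the L\"uscher result \cite{AA2}.

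Since then Frolov and Sfondrini have proposed new dressing factors \cite{FS}, which underlie the mirror TBA \cite{FSTBA} and its reduction to the quantum spectral curve \cite{CPPST}. These bring a second puzzle, because at one loop they differ from perturbation theory by a local term \cite{FS,FPS}. Massless wrapping has been studied in this framework for the twisted ground state \cite{FPrS}, but to our knowledge the circular string mismatch has remained open.

In this paper we remove the mismatch, for general finite-gap strings in $AdS_3\times S^3$ and for RR or mixed flux. We show that
\begin{equation}
\delta E_\Gamma=\delta E_{\rm phase}+\delta E_0+\delta E_1,\qquad
\delta E_0=\sum_\pm\Big[\beta_\pm(a_\pm-\mu)^2\mp(a_\pm-2\mu)\,W_\pm\Big].
\label{main}
\end{equation}
Here $\delta E_\Gamma$ is the part of the string's one-loop energy which tests the dressing phase, $\delta E_{\rm phase}$ is the effect of the phase of \cite{BOSST}, and $\delta E_1$ is the exponentially small massive L\"uscher term. The new piece is $\delta E_0$. It depends on the twists $a_\pm$ of the right- and left-moving massless fermions, their level spacings $\beta_\pm$, their energy shifts $W_\pm$ and their Fermi level $\mu$. All but the last are fixed by the classical solution.

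We obtain $\delta E_0$ twice: in section \ref{sec:mismatch} from the massive modes, as a mismatch, and in section \ref{sec:wrap} from the massless modes, as a wrapping correction. The second calculation needs a term at zero momentum which is absent from \cite{AA}. Section \ref{sec:circ} treats the circular strings. As in \cite{BLMT,AA}, we do not revisit the remainder of the one-loop energy. That part is localised on the cuts of the solution, and is the one matched by the $1/L$ terms of the Bethe equations \cite{GV3}.

\section{The Mismatch for a General Finite-Gap String}\label{sec:mismatch}

\subsection{Classical solutions and their fluctuations}

We use the light-cone gauge in which the worldsheet length is an angular momentum $J$ on $S^3$. The tension is $h=\sqrt\lambda/2\pi$, and $0\le q<1$ measures the NSNS flux. A massive excitation has momentum $k/h$ and energy $\epsilon$, where
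\[
k=-q+\sqrt{1-q^2}\,\sinh\theta,\qquad \epsilon=\sqrt{1-q^2}\,\cosh\theta .
\]
Left particles lie in the strip $|\im\theta|<\pi/2$ and have weight $\nu=+1$. We describe right particles by crossing. They lie in the strip $\pi/2<\im\theta<3\pi/2$ with $\nu=-1$, and their true momentum and energy are $\nu k/h$ and $\nu\epsilon$. Everything is $2\pi i$-periodic, so the strips are separated by the two lines $\Gamma_\pm=\mathbb{R}\pm i\pi/2$. We orient both by increasing $\re\theta$ and write $\Gamma=\Gamma_+\cup\Gamma_-$. At $q=0$ the usual spectral parameter is $x=\coth(\theta/2)$, and $\Gamma$ is the unit circle.

Bosonic excitations have type $A$ (in $AdS_3$) or $S$ (in $S^3$). Their tree-level phases \cite{HT} can be written
\begin{equation}
\delta_{AA}=-\frac{\epsilon k'}{h}+2d,\qquad \delta_{SA}=-\frac{\epsilon k'}{h},\qquad
\delta_{AS}=\frac{k\epsilon'}{h},\qquad \delta_{SS}=\frac{k\epsilon'}{h}-2d,
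\label{tree}
\end{equation}
where
\begin{equation}
d(\theta,\theta')=-\frac{k'}{2h}\Big[\epsilon'+k'\coth\frac{\theta-\theta'}{2}\Big].
\label{d}
\end{equation}
They obey $\delta_{tt'}(\theta,\theta')=-\delta_{t't}(\theta',\theta)$. A finite-gap string is a collection of $O(h)$ roots $\theta_j$ of types $t_j$, condensed into cuts, which solve \cite{BSZ,BDO}
\begin{equation}
\Phi_{t_j}(\theta_j)=2\pi n_j,\qquad
\Phi_t(\theta)=\frac{Jk}{h}+\sum_j\nu_j\,\delta_{tt_j}(\theta,\theta_j).
\label{bae}
\end{equation}
A principal value is understood on the cuts. The energy is $E=J+\sum_j\nu_j\epsilon_j$, and the momentum $P=\sum_j\nu_jk_j/h$ lies in $2\pi\mathbb{Z}$.

Let $R[V]$ be the first-order change in $E$ when a small function $V$ of the root is added to the left side of \eqref{bae}. A fluctuation is one extra root \cite{GV1}, so its frequency is
\begin{equation}
\Omega_t(\theta)=\epsilon(\theta)-R\big[\delta_{t\,\cdot}(\theta,\cdot)\big].
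\label{Omega}
\end{equation}
Each strip also holds two massive fermions, with $\Phi_F=\frac12(\Phi_A+\Phi_S)$ and $\Omega_F=\frac12(\Omega_A+\Omega_S)$. Since $\delta_{At}-\delta_{St}=2d$ for both values of $t$, the differences involve only $d$:
\begin{equation}
D\equiv\tfrac12(\Phi_A-\Phi_S)=\sum_j\nu_j\,d(\theta,\theta_j),\qquad
W\equiv\tfrac12(\Omega_A-\Omega_S)=-R[d(\theta,\cdot)].
\label{DW}
\end{equation}

As $\re\theta\to\pm\infty$ the kernel tends to $d^\pm(\theta')=-k'(\epsilon'\pm k')/2h$, and we define
\[
a_\pm=\frac{D(\pm\infty)}{2\pi}=\frac1{2\pi}\sum_j\nu_j\,d^\pm(\theta_j),\qquad W_\pm=W(\pm\infty)=-R[d^\pm].
\]
The terms of \eqref{tree} that grow with $k$ do not depend on the type of the probe. Thus for $b=A,S,F$, up to $O(e^{-|\re\theta|})$,
\begin{equation}
\Phi_b=\frac{\ell_\pm k}{h}+\text{const},\qquad \Omega_b=\pm\beta_\pm\frac{\Phi_b}{2\pi}+\text{const},
\label{asym}
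\end{equation}
with the same $\ell_\pm$ and $\beta_\pm$ for all $b$.

The massless modes have $\epsilon=|k|$, and $\pm$ now denotes the sign of $k$. The four bosons $T$ scatter with the growing part of \eqref{tree}. The fermions $\chi$ and $\tilde\chi$ come in two flavours each, and acquire an extra constant phase \cite{BOSS,LOSS}:
\begin{equation}
\delta_{TA}=-\frac{|k|k'}{h},\qquad \delta_{TS}=\frac{k\epsilon'}{h},\qquad
\delta_{\chi t}=\delta_{Tt}+d^\pm,\qquad \delta_{\tilde\chi t}=\delta_{Tt}-d^\pm .
\label{massless}
\end{equation}
At $q=0$ we have $d^+=-x/[h(x-1)^2]$, which is the phase used in \cite{AA}. By \eqref{Omega}, the frequencies at mode number $n$ are
\begin{equation}
\Omega_T=\pm\beta_\pm n,\qquad \Omega_\chi=\pm\beta_\pm(n-a_\pm)+W_\pm ,
\label{mlfreq}
\end{equation}
and the $\tilde\chi$ are holes in the sea of $\chi$.

We assume throughout that the cuts are bounded and avoid $\Gamma$, that $\ell_\pm>0$, and that $\pm\im\Phi_b>0$ on $\Gamma_\pm$. These conditions say that the string is long enough for the Bethe ansatz to be a sensible starting point.

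\subsection{Worldsheet semiclassical calculation}

In this gauge the fermions are antiperiodic when $P/2\pi$ is odd. A $\sigma$-dependent rotation of the fields makes them periodic, and relabels the modes by $\hat\Phi_b=2\pi n$ with $n\in\mathbb{Z}$, where
\[
\hat\Phi_A=\Phi_A,\quad \hat\Phi_S=\Phi_S+4\pi\mu,\quad \hat\Phi_F=\Phi_F+2\pi\mu,\quad \hat\Phi_\chi=\Phi_\chi-2\pi\mu,
\qquad \mu\in\mathbb{Z}+\frac{P}{4\pi}.
\]
We write $\hat D=D-2\pi\mu$ and $\hat a_\pm=a_\pm-\mu$.

Each choice of $\mu$ also selects a state of the massless fermions. It is the state with Fermi level $\mu$, in which the mode at the Fermi level is filled for one of the two flavours. By \eqref{mlfreq}, the massless zero-point energies of this state cancel when we cut off all the new mode numbers at $|n|\le N$. The one-loop energy is then $\frac12\sum(-1)^F\nu\,\Omega$ over the massive modes alone, as in \cite{BLMT}.

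Following \cite{SN,GV2}, we write this sum as a contour integral and push the contour outwards. This leaves terms localised on the cuts, plus
\begin{equation}
\delta E_\Gamma=\lim_{N\to\infty}\frac12\sum_{b=A,S,F,F}(-1)^{F_b}\Big(\oint_{C_L}-\oint_{C_R}\Big)\frac{\Omega_b}{2\pi i}\,\dd\log\sin\frac{\hat\Phi_b}{2}.
\label{defG}
\end{equation}
The contours $C_L$ and $C_R$ run anticlockwise along the edges of the two strips. They are closed by curves which cross the line of modes at $\hat\Phi_b=\pm2\pi(N+\frac12)$. Up to exponentially small terms, $\delta E_\Gamma$ is the non-analytic energy $\delta E^{\rm int}$ of \cite{BT,BLMT}.

On the part of each contour where $\pm\im\hat\Phi_b>0$ we use
\[
\dd\log\sin\tfrac12\hat\Phi_b=\mp\tfrac i2\,\dd\hat\Phi_b+\dd\log\big(1-e^{\pm i\hat\Phi_b}\big).
\]
Integrate the second term by parts. The boundary terms at the crossing points cancel, since both logarithms equal $\log2$ there. By \eqref{asym}, the closing curves give a multiple of $\beta_\pm$ which is the same for every $b$, and so drops out of the graded sum. What remains is the massive L\"uscher term, summed over all wrappings:
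\begin{equation}
\delta E_1=\sum_{b=A,S,F,F}(-1)^{F_b}\sum_\pm\pm\int_{\Gamma_\pm}\frac{\dd\Omega_b}{2\pi i}\,\log\big(1-e^{\pm i\hat\Phi_b}\big).
\label{E1}
\end{equation}

The first term gives $\frac1{4\pi}\int\Omega_b\,\dd\hat\Phi_b$ for each strip. This integral runs between the crossing points, in the direction of increasing $\re\theta$, and is averaged over the two edges. We split off the pieces needed to move the endpoints for $A$ and $S$ to those for $F$. Between common endpoints the integrand is $\sum_b(-1)^{F_b}\Omega_b\,\dd\hat\Phi_b=2W\dd D$, and the two strips together give $\frac1{2\pi}\int_\Gamma W\dd D$.

At the endpoint with $\re\theta\to+\infty$, the mode numbers of $A$ and $S$ differ from that of $F$ by $\pm\hat a_+$, and their frequencies by $\pm W_+$. The extra pieces there are
\[
\frac12\sum_\pm\int_{\pm\hat a_+}^{0}\dd n\,\big[\Omega_F\pm W_++\beta_+(n\mp\hat a_+)\big]
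=\tfrac12\beta_+\hat a_+^2-\hat a_+W_+
\]
for each strip. At the other end both the orientation and the slope in \eqref{asym} change sign. Altogether,
\begin{equation}
\delta E_\Gamma=\frac1{2\pi}\int_\Gamma W\,\dd D+\sum_\pm\Big[\beta_\pm\hat a_\pm^2\mp2\hat a_\pm W_\pm\Big]+\delta E_1 .
\label{EG}
\end{equation}
The bracket is the difference between a cutoff on the mode number and a cutoff on $\theta$. The sensitivity of $AdS_3$ strings to this choice was noticed in \cite{BLMT,BM}.

\subsection{Bethe ansatz calculation}

A one-loop phase $\delta^{(1)}$ changes the energy by $\delta E_{\rm phase}=R[\sum_j\nu_j\delta^{(1)}(\cdot,\theta_j)]$. By \eqref{DW} the integral in \eqref{EG} has this form, but with a kernel that is not antisymmetric. Writing $d_i=d(\theta,\theta_i)$, the kernel is
\begin{equation}
-\frac1{2\pi}\int_\Gamma d_1\,\dd d_2=\delta^{(1)}(\theta_1,\theta_2)-\frac{d_1^+d_2^+-d_1^-d_2^-}{2\pi},
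\qquad
\delta^{(1)}\equiv-\frac1{4\pi}\int_\Gamma\big(d_1\,\dd d_2-d_2\,\dd d_1\big).
\label{kernel}
\end{equation}
Only the antisymmetric part can come from an S-matrix. Integrals of this kind were studied in \cite{BLMT,Abbott,BDO}, and we now check that $\delta^{(1)}$ is the known phase.

At $q=0$ take a left root at $x$, with charges $Q_r=(k/h)\,x^{1-r}$. On the unit circle $y=\coth(\theta/2)$ we have
\[
d=-\sum_{r\ge1}\eta_r\,Q_r\,y^{r-1},\qquad \eta_1=\tfrac12,\quad \eta_r=1\ \ (r\geq2).
\]
Integrating along both halves of the circle from $y=-1$ to $y=1$ gives
\begin{equation}
\delta^{(1)}=-\frac1{2\pi}\sum_{r+s\ \rm odd}c_{r,s}\,Q_r(x_1)\,Q_s(x_2),\qquad c_{r,s}=2\,\eta_r\eta_s\,\frac{s-r}{r+s-2}.
\label{crs}
\end{equation}
These are the coefficients of \cite{BOSST,Abbott}, in the normalisation of \cite{AA}. Those of \cite{BLMT} would have $\eta_1=1$. For a left and a right root the same steps give $\bar c_{r,s}=-2\eta_r\eta_s(r+s-2)/(s-r)$, and $c+\bar c$ is the phase of \cite{HL}, as it should be.

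For any $q$ we can also integrate in closed form. Put $C_i=\coth\frac12(\theta-\theta_i)$ and $\theta_{12}=\theta_1-\theta_2$. For two left roots, the identity $C_1C_2-1=(C_1-C_2)\coth\frac12\theta_{12}$ gives $\int(C_1C_2-1)\,\dd\theta=-2\theta_{12}\coth\frac12\theta_{12}$ along either line. Differentiating this, and adding the constant part of \eqref{d}, we find
\begin{equation}
\delta^{(1)}=\frac{k_1^2k_2^2}{4\pi h^2}\,\frac{\sinh\theta_{12}-\theta_{12}}{\sinh^2\frac12\theta_{12}}
+\frac{k_1k_2\,(k_1\epsilon_2-k_2\epsilon_1)}{4\pi h^2}.
\label{closed}
\end{equation}
This is the one-loop phase of \cite{BH,BDO,SW}.

The symmetric part of \eqref{kernel} contributes $a_+W_+-a_-W_-$ to the energy. Inserting it into \eqref{EG} gives
\begin{equation}
\delta E_\Gamma-\delta E_{\rm phase}-\delta E_1=\sum_\pm\Big[\beta_\pm(a_\pm-\mu)^2\mp(a_\pm-2\mu)\,W_\pm\Big],
\label{mismatch}
\end{equation}
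which is \eqref{main}. The right side is the energy that the massless modes have to supply.

\section{The Massless Wrapping Term}\label{sec:wrap}

At one loop the virtual particles do not interact with each other. Their L\"uscher term is therefore \eqref{E1} with massless kinematics:
\begin{equation}
\delta E=\sum_{b=T,\chi,\tilde\chi}(-1)^{F_b}\int\frac{\dd\Omega_b}{2\pi i}\,\log\big(1-e^{i\hat\Phi_b}\big),
\qquad k=i|\tilde p|,\quad \epsilon=i\tilde p,\quad \tilde p\in\mathbb{R}.
\label{luscher}
\end{equation}
The sum runs over four bosons and four fermions, and expanding the logarithm gives the multiple wrappings of \cite{HJL}. The term $\epsilon$ in \eqref{Omega} gives the direct contribution considered in \cite{AA}. The term with $R$ gives the correction to the Bethe equations found by Bajnok and Janik \cite{BJ}. The latter cannot be dropped, in particular because the phases $d^\pm$ in \eqref{massless} jump at $\tilde p=0$.

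\subsection{Wrappings at nonzero momentum}

On each half-line put $y=\ell_\pm|\tilde p|/h$, so that $\dd\Omega_b/2\pi i$ becomes $\beta_\pm\,\dd y/4\pi^2$. For $|\hat a_\pm|\le1$ we get
\begin{align}
\delta E_{\tilde p\neq0}
&=\sum_\pm\frac{\beta_\pm}{2\pi^2}\int_0^\infty\!\dd y\,\log\frac{(1-e^{-y})^2}{(1-e^{-y+2\pi i\hat a_\pm})(1-e^{-y-2\pi i\hat a_\pm})}\nonumber\\
&=\sum_\pm\frac{\beta_\pm}{\pi^2}\sum_{n\geq1}\frac{\cos2\pi n\hat a_\pm-1}{n^2}
=\sum_\pm\beta_\pm\big(\hat a_\pm^2-|\hat a_\pm|\big).
\label{casimir}
\end{align}
The term $-|\hat a_\pm|$ appears because the principal branch of the logarithm fills the mode at the Fermi level whenever its kinetic energy is negative. Continued analytically in $\hat a_\pm$, the two branches $\hat a^2\mp\hat a$ describe the two occupations of this mode. Our state has one flavour on each branch. The linear terms then cancel, leaving the Casimir energy $\sum_\pm\beta_\pm\hat a_\pm^2$. This is the first term of \eqref{mismatch}.

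\subsection{The term at zero momentum}

At $\tilde p=0$ the measure in \eqref{luscher} has a delta function, and the logarithm is discontinuous. To see what is at stake, smooth the jump over a region $|\tilde p|\ll h/\ell_\pm$ by setting $d=f_+d^++f_-d^-$, where $(f_+,f_-)$ runs from $(0,1)$ to $(1,0)$. In this region the fermions give
\[
\log(1-e^{i\hat D})-\log(1-e^{-i\hat D})=i(\hat D\mp\pi),
\]
and the $\mp\pi$ again cancels between the two flavours. The contribution to the energy is $-\frac1\pi\int\hat D\,\dd W=R[V]$, with
\begin{equation}
V=\frac1\pi\int(D-2\pi\mu)\,\dd d=(a_+-2\mu)\,d^+-(a_--2\mu)\,d^-+\cA\,\big(a_-d^+-a_+d^-\big).
\label{V}
\end{equation}
Here $\cA=\int(f_-\dd f_+-f_+\dd f_-)$. The first two terms of $V$ do not depend on the smoothing. Only the last, which mixes the two chiralities, is ambiguous.

We can fix $\cA$, and confirm the other terms without any smoothing, by quantising the chiral fermions directly. The method is the standard bosonisation of a phase shift \cite{Schotte}.

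Take one right-moving flavour on a circle of length $\ell$. Treat the roots as wave packets at positions $\sigma_j$, each of which multiplies the fermion by $e^{id_j}$ as it passes, with $d_j=\nu_jd^+(\theta_j)$. The fermion density is
\[
\rho(\sigma)=\frac1\ell\sum_r\rho_r\,e^{2\pi ir\sigma/\ell},\qquad [\rho_r,\rho_{r'}]=r\,\delta_{r+r',0}.
\]
Its zero mode $\rho_0=\mathcal N$ lies midway between the last filled and the first empty mode number. The Hamiltonian is that of the free current
\[
\tilde\rho(\sigma)=\rho(\sigma)-\frac1{2\pi}\sum_jd_j\,\delta(\sigma-\sigma_j),
\]
whose zero mode is $\mathcal N-a_+$.

The conserved momentum of root $j$ must be a local operator which commutes with $\tilde\rho$ and with the other momenta. It is
\begin{equation}
\pi_j=-i\partial_j+d_j\,\rho(\sigma_j)-\frac{d_j}{4\pi}\sum_l d_l\,\delta(\sigma_j-\sigma_l).
\label{pi}
\end{equation}
The second term ensures $[\pi_j,\tilde\rho]=0$. The third cancels the Schwinger term $[\rho(\sigma),\rho(\sigma')]=\delta'(\sigma-\sigma')/2\pi i$ in $[\pi_j,\pi_l]$. None of this depends on $\ell$.

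Now define the operator
\[
X=\sum_{r\ne0}\sum_j\frac{d_j}{2\pi r}\,e^{2\pi ir\sigma_j/\ell}\rho_r ,
\]
which is periodic in every $\sigma_j$. It obeys
\[
[X,\rho(\sigma)]=\frac1{2\pi}\sum_ld_l\Big(\delta(\sigma-\sigma_l)-\frac1\ell\Big),\qquad
i\partial_jX=-d_j\Big(\rho(\sigma_j)-\frac{\mathcal N}{\ell}\Big).
\]
The first relation shows that conjugation by $e^X$ turns $\tilde\rho_r$ into $\rho_r$ for $r\neq0$, which decouples the oscillators. Using $e^X(-i\partial_j)e^{-X}=-i\partial_j+i\partial_jX+\frac i2[X,\partial_jX]$, we find that all the contact terms in \eqref{pi} cancel:\footnote{This includes the term $l=j$, if every sum over $r$ is cut off in the same way.}
\begin{equation}
e^X\pi_j\,e^{-X}=-i\partial_j+\frac{d_j}{\ell}\Big(\mathcal N-\frac{a_+}{2}\Big).
\label{shift}
\end{equation}
Thus the Bethe equation of root $j$ gains the term $-d_j(\mathcal N-a_+/2)$. Real fermions enter with their full phase, while the fractional charge induced by the twist enters with half of it.

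Our two flavours have $\mathcal N=\mu\pm\frac12$, so together they give $V=(a_+-2\mu)d^+$. Reflecting $\sigma$ gives $-(a_--2\mu)d^-$ for the left-movers. This is \eqref{V} with $\cA=0$.

The same state has right-moving energy and momentum equal to $2\pi/\ell$ times
\[
\tfrac12(\tfrac12-\hat a_+)^2+\tfrac12(\tfrac12+\hat a_+)^2-\tfrac6{24}=\hat a_+^2 ,
\]
where the constant includes the four bosons. The remaining phase $\delta_T$ is linear in $k$, so it couples to this momentum just as it would to a boson of mode number $\hat a_+^2$. By \eqref{mlfreq} the resulting energy is $\beta_+\hat a_+^2$. This confirms our treatment of the branches in \eqref{casimir}, for any value of the twist.

Since $R[d^\pm]=-W_\pm$, the complete massless wrapping term is
\begin{equation}
\delta E_0=\sum_\pm\beta_\pm\hat a_\pm^2+R[V]=\sum_\pm\Big[\beta_\pm(a_\pm-\mu)^2\mp(a_\pm-2\mu)\,W_\pm\Big].
\label{E0}
\end{equation}
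This is exactly the mismatch \eqref{mismatch}.

Level matching gives a further check. We have $\sum_j\nu_jV(\theta_j)=2\pi(\hat a_+^2-\hat a_-^2)$, which is $2\pi$ times the net mode number carried by the Casimir momentum. Adding up all the Bethe equations, including that of this momentum, we recover $JP_{\rm total}=2\pi\sum_j\nu_jn_j$. Without $V$ this would fail for a generic solution.

\subsection{The Frolov--Sfondrini phase}

At one loop the phase of \cite{FS,FPS} is $k_1^2k_2^2$ times a function of $\theta_{12}$. It differs from perturbation theory by $k_1k_2(k_1\epsilon_2-k_2\epsilon_1)/4\pi h^2$, see eq.~(26) of \cite{FPS}. It is therefore the first term of \eqref{closed} alone. The omitted term factorises into the massless phases:
\begin{equation}
\delta^{(1)}-\delta^{(1)}_{\rm FS}=\frac{k_1k_2\,(k_1\epsilon_2-k_2\epsilon_1)}{4\pi h^2}=\frac{d_1^+d_2^--d_1^-d_2^+}{2\pi}.
\label{FSdiff}
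\end{equation}
Summed over the roots this gives $a_-d^+-a_+d^-$, which is precisely the ambiguous term of \eqref{V} with $\cA=1$.

The value $\cA=1$ comes from linear interpolation, $f_++f_-=1$. Equivalently, one evaluates the delta function in \eqref{luscher} at the midpoint of the jump. With this rule \eqref{main} becomes
\begin{equation}
\delta E_\Gamma=\delta E_{\rm FS}+\delta E_0'+\delta E_1,\qquad
\delta E_0'=\sum_\pm\beta_\pm\hat a_\pm^2-(\hat a_++\hat a_-)(W_+-W_-),
\label{mainFS}
\end{equation}
where $\delta E_{\rm FS}$ is the effect of $\delta^{(1)}_{\rm FS}$. Two comments are in order:
\begin{itemize}
\item The two phases give the same one-loop energies, provided each is paired with its own rule at zero momentum. These energies therefore cannot distinguish between the phases until the infrared treatment of the massless fermions is specified.
\item We derived $\cA=0$ for independent chiral fermions. We have not derived $\cA=1$ from the TBA of \cite{FSTBA}. Equation \eqref{mainFS} is what that system must give at strong coupling if it is to agree with the string.
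\end{itemize}

\section{Circular Strings}\label{sec:circ}

We now set $q=0$. To find the frequencies we use a standard property \cite{GSV}: on a cut of type $t$, the two boundary values of $\Omega_t$ add up to a constant, and $\Omega_t$ is bounded at the branch points.

\subsection{The $su(2)$ circular string}

This solution has $J_1=J_2=\frac12\sqrt\lambda\,\cJ$, winding $m$ and energy $\sqrt\lambda\,\kappa$, with $\kappa^2=\cJ^2+m^2$ \cite{ART}. We take $\cJ>m>0$. Then $P=-2\pi m$, and with $k=2x/(x^2-1)$,
\[
\Phi_A=2\pi\kappa k,\qquad \Phi_S=2\pi(Kk-m),\qquad K=\sqrt{\cJ^2+m^2x^2}.
\]
The cut lies outside the unit circle, with $K(0)=\cJ$ and $K\approx mx$ at infinity. Hence
\[
D=\pi m+2\pi x\varphi,\qquad \varphi\equiv\frac{\kappa-K}{x^2-1}=-\frac{m^2}{\kappa+K},\qquad a_\pm=\frac m2\mp\frac{m^2}{2\kappa}.
\]

All the roots have type $S$, so \eqref{Omega} gives $\Omega_A=\epsilon+c\,\kappa k$ for some constant $c$. Up to an additive constant, $\Omega_S$ is $K$ times a rational function, and it has the same poles at $x=\pm1$ as $\Omega_A$. The constant is fixed by $W(x=\infty)=-W(x=0)$, which holds because $d=\pm k'/2h$ at these two points. The result is
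\[
W=\frac{\varphi}{\kappa}+\frac{\kappa-\cJ}{2\kappa}+\frac{cD}{2\pi},\qquad \beta_\pm=\frac1\kappa\pm c .
\]
The terms with $c$ cancel in \eqref{EG} and \eqref{E0}, so we may drop them.

The worldsheet calculation of \cite{BLMT,AA} corresponds to $\mu=m/2$. Indeed, with this choice and $n=\hat\Phi_b/2\pi$, the frequencies $w=\kappa\Omega_b+\text{const}$ satisfy
\[
w_A^2=n^2+\kappa^2,\qquad (w_S^2-n^2)^2=4\cJ^2w_S^2+4m^2n^2,\qquad w_F^2=n^2+\cJ^2,
\]
which are the ones used there. Now $\hat a_\pm=\mp m^2/2\kappa$, and \eqref{E0} gives
\begin{equation}
\delta E_0=\frac{m^4}{2\kappa^3}+\frac{m^2}{\kappa}\Big(\frac{\kappa-\cJ}{2\kappa}-\frac{m^2}{2\kappa^2}\Big)=\frac{m^2(\kappa-\cJ)}{2\kappa^2}.
\label{su2}
\end{equation}
This is the mismatch which \cite{AA} inferred from its series in $1/\cJ$, now with the right coefficient.

As a check we can evaluate the string side itself. Deform both halves of $\Gamma$ in \eqref{EG} onto the segment $[-1,1]$ and integrate by parts. This gives
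\begin{equation}
\delta E_\Gamma-\delta E_1=\frac{m^4}{\kappa}\int_{-1}^{1}\frac{\dd x}{(\kappa+K)^2}
=\frac{m^4}{2\cJ^3}-\frac{7m^6}{12\cJ^5}+\frac{29m^8}{48\cJ^7}+\ldots,
\label{su2full}
\end{equation}
in agreement with the series of \cite{BLMT}.

With the Frolov--Sfondrini phase the answer is simpler. Here $\hat a_++\hat a_-=0$, so \eqref{mainFS} leaves only the Casimir energy,
\[
\delta E_0'=\frac{m^4}{2\kappa^3}=\frac{m^4}{2\cJ^3}-\frac{3m^6}{4\cJ^5}+\ldots .
\]
We can test this against the independent Bethe ansatz expansion of \cite{AA},
\[
\delta E_{\rm phase}=\frac{m^4c_{1,2}}{4\cJ^3}+\frac{m^6(c_{2,3}-4c_{1,2}-c_{1,4})}{16\cJ^5}+\ldots .
\]
The first term of \eqref{closed} has $c_{1,s}=0$ and $c_{2,3}=8/3$, so $\delta E_{\rm FS}=m^6/6\cJ^5+\ldots$. Adding $\delta E_0'$ reproduces the first two terms of \eqref{su2full}.

We can also locate the factor of 2. The direct term of \cite{AA} is $\pi m^4/(\kappa^2\phi)$, where $e^{-|\tilde p|\phi}$ is the wrapping factor.\footnote{The linear term of \eqref{casimir} is absent from the dilogarithm identity used there. As we saw, omitting it is correct for the state considered.} That paper uses $\phi=\pi(\cJ+\kappa)$, which includes only one of the two powers of the classical dressing factor. With both powers $\phi=\ell_\pm/h=2\pi\kappa$, and the direct term becomes $m^4/2\kappa^3$. The rest of \eqref{su2} comes from zero momentum.

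\subsection{The $sl(2)$ circular string}

This solution \cite{ART} has charges $(E,S,J)=\sqrt\lambda\,(\cE,\cS,\cJ)$. It winds $n$ times in $AdS_3$ and $m$ times on the sphere, with $P=2\pi m$ and
\[
n\cS=m\cJ,\qquad w^2=\kappa^2+n^2,\qquad \kappa^2=\cJ^2+m^2+\frac{2nm\cJ}{w},\qquad \cE=\kappa+\frac{\kappa\cS}{w}.
\]
All the roots have type $A$, and \eqref{bae} is solved by
\[
\Phi_S=2\pi(\cJ k-m\epsilon),\qquad \Phi_A=2\pi(n+f),\qquad
f^2=n^2-2n\cE k+(\cJ^2+m^2)k^2-2m\cJ k\epsilon .
\]
In terms of $u=e^\theta$, the relations above give $f^2$ a double zero at $u_0=(n-w)/\kappa$, so there is a single cut. The branch is fixed by $f=-n$ at $u=\pm1$, and $f\approx(\cJ\mp m)k$ as $\re\theta\to\pm\infty$. Expanding at the two ends gives
\begin{equation}
a_\pm=\frac n2\Big(1-\frac{\cE}{\cJ\mp m}\Big).
\label{sl2a}
\end{equation}

The conditions on the cut, together with \eqref{asym}, imply
\[
\Omega_A=\omega+f\,\Big[\beta_++\frac{(\beta_++\beta_-)\,u_0}{u-u_0}\Big]
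\]
for some constant $\omega$. Since $\delta_{AA}$ vanishes at $k=0$, we have $\Omega_A=\pm1$ at $u=\pm1$. This gives $\beta_++\beta_-=2/\kappa$ and $\omega=n\beta_+-u_0$. By \eqref{Omega}, $\Omega_S$ is proportional to $\epsilon$, which requires $\beta_+(\cJ-m)=\beta_-(\cJ+m)$. Therefore
\begin{equation}
\beta_\pm=\frac{\cJ\pm m}{\kappa\cJ},\qquad W_\pm=\pm\beta_\pm a_\pm+e_\pm,\qquad
e_\pm=\frac{(w\mp n)(\kappa-\cJ\pm m)}{2\kappa^2}.
\label{sl2W}
\end{equation}

At large $\cJ$, with $n$ and $m$ fixed, the twists $\hat a_\pm$ are small for $\mu=-m/2$. For this state \eqref{E0} becomes
\begin{equation}
\delta E_0=\frac{m^2}{2\kappa}-(a_++m)\,e_++(a_-+m)\,e_-
=\frac{m^2(m+n)(3m+2n)}{4\cJ^3}+\ldots .
\label{sl2}
\end{equation}
With the Frolov--Sfondrini phase we find instead $\delta E_0'=m^2(m+n)^2/2\cJ^3+\ldots$. In contrast to the $su(2)$ case,
\[
\hat a_++\hat a_-=-\frac{m(m+n)(2m+n)}{2\cJ^2}+\ldots
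\]
does not vanish. The zero-momentum term is thus needed with either phase, which explains why a Casimir energy alone cannot account for this solution.

\section{Conclusion}

We have shown that the energy which the asymptotic Bethe ansatz misses, for finite-gap strings in $AdS_3\times S^3\times T^4$, is the massless wrapping term \eqref{E0}. This confirms the proposal of \cite{AA}, removes its factor of 2, and extends it from one solution to arbitrary cuts and mixed flux. No interactions among the massless modes are needed at this order. The missing ingredient was the zero-momentum term, which adds a symmetric kernel to the Bethe equations and so cannot be imitated by any dressing phase.

The same term has a one-parameter ambiguity, and this is exactly the one-loop difference between the phases of \cite{BOSST} and \cite{FS}. The natural next step is to take the classical limit of the TBA \cite{FSTBA} or the quantum spectral curve \cite{CPPST,EGST}, as was done for $AdS_5$ in \cite{Gromov}. Equation \eqref{mainFS} gives the target for that calculation. It would test the massless sector of those equations using states which contain only massive Bethe roots.

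\end{document}
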